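\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,esint,hyperref}
\setlist[enumerate,1]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\intd{\mathop{}\!\mathrm{d}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\UB{\mathbb B}
\newcommand\B{\mathcal B}
\newcommand\K{\mathcal K}
\newcommand\Q{\mathcal Q}
\newcommand\M{\mathrm M}
\newcommand\Mc{\mathrm M^{\mathrm c}}
\newcommand\BV{\mathrm{BV}}
\newcommand\loc{\mathrm{loc}}
\newcommand\sm[1]{\mathcal H^{d-1}(#1)}
\DeclareMathOperator\var{var}
\DeclareMathOperator\osc{osc}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Per{Per}

\begin{document}

\title{Endpoint Sobolev Bounds for the Sharp Maximal Function\\ and for Sign-Changing Kernels}
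\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(d\geq2\).
We prove that the uncentered Fefferman-Stein sharp maximal function of any \(f\in\BV(\R^d)\) is weakly differentiable with
\(\|\nabla\M^\#f\|_1\leq C_d\var f\).
For the \(L^q\) mean oscillation this is true if and only if \(q<d/(d-1)\).
More generally, the variation bound holds for the uncentered maximal operator of any bounded family of kernels in \(L^s\), \(s>d\), on the unit ball,
provided they have mean zero or are supported in a smaller ball.
For centered operators the corresponding statement is false.
It fails for every nonzero continuous, compactly supported radial kernel with mean zero,
and for every such kernel that has a Gibbs phenomenon.
The positive results combine the coarea formula with an absorption argument across levels, a count along lines and a packing estimate for sets of low density.
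The counterexample is a graph that is wrinkled at many scales.
\end{abstract}

\section{Introduction}

Throughout \(d\geq2\), functions are real valued, balls are open, and \(\UB\) is the unit ball.
For \(1\leq q<\infty\) and a ball or cube \(B\) write
\[
\|f\|_{q,B}=\Bigl(\fint_B|f|^q\Bigr)^{1/q},
\qquad
\osc_q(f,B)=\inf_{m\in\R}\|f-m\|_{q,B},
\]
and let \(\|f\|_{\infty,B}\) be the essential supremum of \(|f|\) on \(B\).
The sharp maximal function of Fefferman and Stein \cite{FS}, taken over balls, and its \(L^q\) version are
\[
\M^\#f(x)=\sup_{B\ni x}\fint_B\Bigl|f-\fint_Bf\Bigr|,
\qquad
\M^\#_qf(x)=\sup_{B\ni x}\osc_q(f,B).
\]
Kinnunen \cite{Ki} showed that the Hardy-Littlewood maximal operator is bounded on \(W^{1,p}(\R^d)\) for \(p>1\).
Haj\l{}asz and Onninen \cite{HO} observed that this extends to every sublinear operator that is bounded on \(L^p\) and commutes with translations, such as \(\M^\#\).
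They asked whether the Hardy-Littlewood maximal operator satisfies the endpoint bound
\begin{equation}
\label{eq_endpoint}
\|\nabla\M f\|_1\leq C\|\nabla f\|_1,
\end{equation}
and it has since become a general problem to decide which maximal operators do.

On the line \eqref{eq_endpoint} is due to Tanaka \cite{Ta} for the uncentered operator, with the sharp constant found by Aldaz and P\'erez L\'azaro \cite{AP},
to Kurka \cite{Ku} for the centered operator,
and to Carneiro and Svaiter \cite{CS} for the heat and Poisson kernels.
In higher dimensions Weigt proved variation bounds for uncentered balls and characteristic functions \cite{Wchar}, for the dyadic operator \cite{Wdyad} and for uncentered cubes \cite{Wcube}.
Centered balls are treated in recent preprints, by OpenAI \cite{OA} in the plane and by Long \cite{Lo} in all dimensions.
Carneiro and Weigt \cite{CW} study general nonnegative radially decreasing kernels, and obtain bounds for characteristic functions on the line and for radial characteristic functions.

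All of these results concern positive averages.
We know of no bound \eqref{eq_endpoint} in higher dimensions for an operator with cancellation, and of no counterexample for a smooth compactly supported kernel.
The closest work is by P\'erez, Picon, Saari and Sousa \cite{PPSS} on smooth convolution maximal operators, where \(\nabla f\) is required to lie in a Hardy space.
Note that the pointwise domination of \(\M^\#f\) by the Hardy-Littlewood maximal function gives no information about its gradient.
Our first result answers the endpoint question for the sharp maximal function.

\begin{theo}
\label{theo_sharp}
Let \(1\leq q<d/(d-1)\) and \(\M\in\{\M^\#,\M^\#_q\}\).
For every \(f\in\BV(\R^d)\) the function \(\M f\) is weakly differentiable and
\[
\|\nabla\M f\|_1\leq C_{d,q}\var f.
\]
If \(d/(d-1)\leq q<\infty\) then \(\var\M^\#_qf=\infty\) for every nonzero \(f\in C^\infty_c(\R^d)\).
\end{theo}

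This is an instance of a result for kernels of arbitrary sign.
By a kernel we mean an integrable function \(k\) that vanishes outside \(\UB\).
For a ball \(B=B(z,r)\) set
\[
k(f,B)=\fint_\UB k(y)f(z+ry)\intd y.
\]
The uncentered maximal operator of a nonempty family \(\K\) of kernels and the centered maximal operator of a kernel \(k\) are
\[
\M_\K f(x)=\sup_{B\ni x}\,\sup_{k\in\K}|k(f,B)|,
\qquad
\Mc_kf(x)=\sup_{r>0}|k(f,B(x,r))|.
\]

\begin{theo}
\label{theo_kernels}
Let \(d<s\leq\infty\) and let \(\K\) be a family of kernels with \(\|k\|_{s,\UB}\leq1\).
Assume one of the following.
\begin{enumerate}
\item\label{it_meanzero} Every \(k\in\K\) has mean zero.
\item\label{it_smaller} There is a \(0<\rho<1\) such that every \(k\in\K\) vanishes outside \(\rho\UB\).
\end{enumerate}
Then for every \(f\in\BV(\R^d)\) we have
\[
\var\M_\K f\leq C\var f,
\]
where \(C\) depends only on \(d\), \(s\) and, in the second case, \(\rho\).
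If \(s=\infty\) and \(f\in W^{1,1}(\R^d)\) then \(\M_\K f\) is weakly differentiable.
\end{theo}

We reduce Theorems \ref{theo_sharp} and \ref{theo_kernels} to two statements about finitely many balls in Section \ref{sec_setup}, and prove those in Sections \ref{sec_meanzero} and \ref{sec_smaller}.
By duality, \(\M^\#_q=\M_\K\) where \(\K\) consists of all mean zero kernels with \(\|k\|_{q',\UB}\leq1\).
Hence Theorem \ref{theo_kernels} is false for \(s=d\).
Case \ref{it_smaller} covers the nontangential maximal function of any bounded compactly supported kernel, and the corresponding grand maximal functions, as soon as the aperture exceeds the radius of the support.

One might expect that centered operators are merely harder to treat, as is the case for ball averages.
In fact the answer changes.

\begin{theo}
\label{theo_centered}
Let \(k\in C(\R^d)\) be a radial kernel with \(\int k\geq0\).
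Suppose that there is an open half space \(H\not\ni0\) with
\begin{equation}
\label{eq_gibbs}
\int_Hk\notin\Bigl[0,\frac12\int k\Bigr].
\end{equation}
Then there is no constant \(C\) such that \(\|\nabla\Mc_kf\|_1\leq C\|\nabla f\|_1\) for all \(f\in C^\infty_c(\R^d)\).
\end{theo}

Theorem \ref{theo_centered} is proved in Section \ref{sec_centered}.
Every nonzero radial \(k\) with mean zero satisfies \eqref{eq_gibbs}, because a radial function is determined by its one dimensional marginal.
So does every radial approximate identity of higher order:
if \(\int k>0\) and \(\int k(y)|y|^2\intd y=0\), then \(\int_0^\infty t\int_{\{y_d>t\}}k\intd t=0\), so the inner integral is negative for some \(t>0\).
For all these kernels, rescaled to have support in \(\frac12\UB\), the uncentered operator satisfies \eqref{eq_endpoint} and the centered one does not.

Here is the strategy for Theorem \ref{theo_sharp}.
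Let \(g\) be the sharp maximal function over a finite set of balls and \(p(\lambda)=\sm{\partial\{g>\lambda\}}\).
The difficulty is that \(\{g>\lambda\}\) is unrelated to any particular superlevel set of \(f\).
We compare it instead with the preimages under \(f\) of periodic sets whose period is about \(2^j\lambda\).
This alone bounds only \(\sup_\lambda\lambda p(\lambda)\).
But we are free to add to these preimages the set \(\{g>K2^j\lambda\}\), for any large \(K\).
That removes the part of \(\nabla f\) which higher levels have already used, and leads to
\[
p(\lambda)\lesssim\sum_{j\geq0}(j+1)^32^{\gamma j}
\biggl(p(K2^j\lambda)+\frac1{2^j\lambda}\int_{\{\lambda<g\leq K2^j\lambda\}}|\nabla f|\biggr),
\qquad\gamma=\frac{q(d-1)}d<1.
\]
After integration in \(\lambda\) the first term carries a factor \(1/K\) and is absorbed.

Kernels with nonzero mean need a different argument.
There we split the oscillation of \(f\) on a ball into a part that occupies a fixed fraction of the ball, which we count along lines, and a concentrated part, which turns out to be summable over all dyadic cubes.
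For Theorem \ref{theo_centered} we use that a wrinkle of slope \(\beta\) in a jump surface costs area of order \(\beta^2\), while it changes \(\Mc_kf\) by an amount of order \(\beta\).

Several tools come from earlier work.
The approach through boundaries of unions of balls, together with Lemmas \ref{lem_area} and \ref{lem_density}, is due to Weigt \cite{Wchar}; we include short proofs of the two lemmas.
Charging a ball to a range of levels proportional to its value, by the coarea formula and the isoperimetric inequality, appears in \cite{Wfrac}.
Lemma \ref{lem_packing} plays the role of the low density estimate in \cite{Wdyad}, and is proved by the classical cutting argument behind density estimates for minimal surfaces, see \cite{Ma}.
The Cantor part of maximal functions has been studied by Lahti and Weigt \cite{LW} and in \cite{Lo}.

\begin{rem}
We do not prove a converse to Theorem \ref{theo_centered}, and we do not decide \eqref{eq_endpoint} for the centered version of \(\M^\#\).
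Kernels with nonzero mean whose support reaches \(\partial\UB\), such as \(1_\UB\), are not covered by Theorem \ref{theo_kernels}.
\end{rem}

\section{Reformulation}
\label{sec_setup}

We write \(a\lesssim_{\gamma}b\) if \(a\leq Cb\) with \(C\) depending only on \(d\) and \(\gamma\).
For a ball \(B\), \(r(B)\) is its radius and \(tB\) is the concentric ball with radius \(tr(B)\).
For \(g\in L^1_\loc(\R^d)\), \(\var g\in[0,\infty]\) is the total mass of the distributional gradient, and \(\Per E=\var1_E\).
The space \(\BV(\R^d)\) consists of the integrable functions with finite variation.

The following facts can be found in \cite{AFP,EG}.
The variation is lower semicontinuous under convergence in \(L^1_\loc\).
It satisfies the coarea formula \(\var g=\int\Per\{g>\lambda\}\intd\lambda\), and \(\Per E\leq\sm{\partial E}\).
For Lipschitz \(f\) and Borel \(W\) we have \(\int_W|\nabla f|=\int\sm{W\cap\{f=t\}}\intd t\).
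A function with finite variation differs from a constant by a function in \(L^{d/(d-1)}\).
Finally, for every ball \(B\) and open set \(A\),
\begin{equation}
\label{eq_iso}
\min\{|B\cap A|,|B\setminus A|\}^{\frac{d-1}d}\lesssim\sm{\partial A\cap B}.
\end{equation}

The next two propositions are proved in Sections \ref{sec_meanzero} and \ref{sec_smaller}.
In both, \(1\leq q<d/(d-1)\), \(f\in C^\infty_c(\R^d)\), \(\B\) is a finite set of balls, and \(a\colon\B\to[0,\infty)\).

\begin{pro}
\label{pro_meanzero}
If \(a(B)\leq\osc_q(f,B)\) for all \(B\in\B\), then
\[
\var\max_{B\in\B}a(B)1_B\lesssim_q\|\nabla f\|_1.
\]
\end{pro}

\begin{pro}
\label{pro_smaller}
Let \(0\leq c\leq1\) and \(0<\rho<1\).
If \(a(B)\leq c|m|+\|f-m\|_{q,\rho B}\) for all \(B\in\B\) and \(m\in\R\), then
\[
\var\max\Bigl\{c|f|,\ \max_{B\in\B}a(B)1_B\Bigr\}\lesssim_{q,\rho}\|\nabla f\|_1.
\]
\end{pro}

For the rest of this section let \(\K\) be as in Theorem \ref{theo_kernels}, let \(q=s'\), and put
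\[
a(f,B)=\sup_{k\in\K}|k(f,B)|,
\qquad
c=\sup_{k\in\K}\Bigl|\fint_\UB k\Bigr|\leq1.
\]
Then \(a(\cdot,B)\) is a seminorm with \(a(f,B)\leq\|f\|_{q,B}\).
So \(\M_\K f\) is dominated by \(\M_qf(x)=\sup_{B\ni x}\|f\|_{q,B}\).
The operator \(\M_q\) is of weak type \((q,q)\) and bounded on \(L^{d/(d-1)}\).

\begin{lem}
\label{lem_weakdiff}
Let \(f\in\BV(\R^d)\), and assume \(c=0\) or \(f\in W^{1,1}(\R^d)\).
Suppose that \(g=\M_\K f\) has finite variation and that for each \(j\in\mathbb N\) the function
\[
g_j(x)=\sup\{a(f,B):x\in B,\ r(B)\geq1/j\}
\]
is Lipschitz.
Then \(g\) is weakly differentiable.
\end{lem}

\begin{proof}
By \cite[Section~5.9]{EG}, for \(\mathcal H^{d-1}\)-almost every \(x\) there is a function \(f_x\) with
\[
\varepsilon_j=\sup_{r\leq3/j}\|f-f_x\|_{q,B(x,r)}\to0\qquad(j\to\infty),
\]
which is either constant or constant on each side of a hyperplane through \(x\).
The set \(J\) where \(f_x\) is not constant is \(\sigma\)-finite for \(\mathcal H^{d-1}\).
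If \(f\in W^{1,1}\) then \(J\) is a null set and we discard it.
Fix such an \(x\) and let \(m=\sup_Ba(f_x,B)\), with the supremum over all balls.

First we show \(g(x)\geq m\).
It suffices to see that \(m\) is also the supremum over arbitrarily small balls containing \(x\), since on those \(\|f-f_x\|_{q,B}\to0\).
This is clear if \(f_x\) is constant.
Otherwise \(c=0\), so \(a(f_x,B)=0\) unless \(B\) meets the hyperplane.
Such a ball can be translated along the hyperplane until it contains \(x\), and then be shrunk towards \(x\), without changing \(a(f_x,B)\).

Now let \(t\leq1/j\) and \(y\in B(x,t)\).
A ball \(B\ni y\) with \(t\leq r(B)\leq1/j\) lies in \(B(x,3r(B))\), and a smaller one lies in \(B(x,3t)\).
Hence
\[
g(y)\leq\max\bigl\{g_j(y),\ m+3^d\varepsilon_j,\ m+\M_q\bigl((f-f_x)1_{B(x,3t)}\bigr)(y)\bigr\}.
\]
By the weak type bound, the last maximal function exceeds a given \(\delta>0\) on a set of measure \(o(t^d)\).
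Letting \(t\to0\) and then \(j\to\infty\) shows that the approximate upper limit of \(g\) at \(x\) is at most \(g(x)\).
Since \(g\) is lower semicontinuous, it is approximately continuous at \(x\).
Thus the derivative of \(g\) has no jump part.

If \(x\notin J\) then \(m=c|f_x|\).
Since \(m\leq g(x)\leq\max\{g_j(x),m+3^d\varepsilon_j\}\) for all \(j\), either \(g(x)=c|f_x|\) or \(g(x)=g_j(x)\) for some \(j\).
So at \(\mathcal H^{d-1}\)-almost every \(x\notin J\) one of the functions \(g-c|f|,\ g-g_1,\ g-g_2,\ldots\) has approximate limit zero.
All of them have the same Cantor part as \(g\).
By \cite[Proposition~3.92]{AFP} the Cantor part of a function vanishes on the set where its approximate limit is zero, and on sets that are \(\sigma\)-finite for \(\mathcal H^{d-1}\).
Therefore \(g\) has no Cantor part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_kernels}]
By H\"older's inequality the numbers \(a(f,B)\) satisfy the hypothesis of Proposition \ref{pro_meanzero} in case \ref{it_meanzero}, where \(c=0\), and that of Proposition \ref{pro_smaller} in case \ref{it_smaller}.
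So for finite \(\B\) and \(f\in C^\infty_c(\R^d)\) we have
\begin{equation}
\label{eq_finite}
\var\max\Bigl\{c|f|,\ \max_{B\in\B}a(f,B)1_B\Bigr\}\leq C\var f.
\end{equation}
Any \(f\in\BV(\R^d)\) is the limit in \(L^1\cap L^q\) of functions \(f_n\in C^\infty_c(\R^d)\) with \(\var f_n\to\var f\).
By lower semicontinuity \eqref{eq_finite} extends to \(f\).

By the Lindel\"of property of the sets \(\{\M_\K f>\lambda\}\), \(\lambda\in\mathbb Q\), there are balls \(B_1,B_2,\ldots\) with \(\M_\K f=\sup_ia(f,B_i)1_{B_i}\).
Lebesgue's differentiation theorem gives \(\M_\K f\geq c|f|\) almost everywhere, and \(\M_\K f\leq\M_qf\in L^{d/(d-1)}\).
Thus for \(\B=\{B_1,\ldots,B_n\}\) the functions in \eqref{eq_finite} increase to \(\M_\K f\) in \(L^1_\loc\), and the variation bound follows.

If \(s=\infty\) then \(|a(f,B+v)-a(f,B)|\leq|v|\var f/|B|\) for all \(v\in\R^d\).
So each \(g_j\) is Lipschitz and Lemma \ref{lem_weakdiff} applies.
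\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_sharp}]
We have \(\M^\#=2\M_\K\) for the family of kernels \((\sigma-\fint_\UB\sigma)1_\UB/2\) with \(|\sigma|\leq1\).
Here \(s=\infty\) and \(c=0\), so the claim follows from Theorem \ref{theo_kernels} and Lemma \ref{lem_weakdiff} as above.

For \(\M^\#_q\) we take all mean zero kernels with \(\|k\|_{q',\UB}\leq1\), so that \(a(f,B)=\osc_q(f,B)\).
It remains to check that \(g_j\) is Lipschitz.
The quantity \(|B|\osc_q(f,B)^q\) increases with \(B\).
Enlarging the radius of a ball by \(|x-y|\) therefore gives
\[
g_j(y)\geq(1+j|x-y|)^{-d/q}g_j(x).
\]
This suffices because \(g_j\lesssim j^{d/q}\|f\|_q\) is bounded.

Finally, if \(f\in C^\infty_c(\R^d)\) is nonzero then \(\M^\#_qf(x)\) is comparable to \(|x|^{-d/q}\) for large \(|x|\).
For \(q\geq d/(d-1)\) it does not belong to \(L^{d/(d-1)}\), even after subtracting a constant, so its variation is infinite.
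\end{proof}

\section{Kernels with Mean Zero}
\label{sec_meanzero}

The goal of this section is Proposition \ref{pro_meanzero}.
We start with two lemmas that are essentially contained in \cite{Wchar}.

\begin{lem}
\label{lem_area}
Let \(r>0\) and \(\Gamma\subset\R^d\).
Suppose that each point of \(\Gamma\) lies on the boundary of a ball that has radius at least \(r\) and is disjoint from \(\Gamma\).
Then \(\sm{\Gamma\cap B(y,r)}\lesssim r^{d-1}\) for all \(y\in\R^d\).
\end{lem}

\begin{proof}
For \(x\in\Gamma\) choose a unit vector \(\nu_x\) with \(B(x+r\nu_x,r)\cap\Gamma=\emptyset\).
Split \(\Gamma\cap B(y,r)\) into a bounded number of pieces of diameter at most \(r/2\), such that on each piece \(|\nu_x-e|\leq1/4\) for some unit vector \(e\).
For \(x,x'\) in the same piece,
\[
(x'-x)\cdot\nu_x\leq\frac{|x'-x|^2}{2r}\leq\frac{|x'-x|}4.
\]
Together with the same inequality for \(x,x'\) exchanged, this gives \(|(x'-x)\cdot e|\leq|x'-x|/2\).
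So the piece is a \(1\)-Lipschitz graph over a subset of \(e^\perp\) of diameter at most \(r\).
\end{proof}

\begin{lem}
\label{lem_density}
Let \(U\) be bounded and open, let \(A\) be open and let \(0<\theta\leq1/2\).
Let \(\Gamma\) be the set of all \(x\in\partial U\setminus\overline A\) for which there is a ball \(B\subset U\) with \(x\in\partial B\) and \(|A\cap B|\geq\theta|B|\).
Then
\[
\sm\Gamma\lesssim\theta^{-\frac{d-1}d}\log(1/\theta)\,\sm{\partial A\cap U}.
\]
\end{lem}

\begin{proof}
Let \(x\in\Gamma\) and shrink its ball towards \(x\).
Since \(x\notin\overline A\), the density of \(A\) in the ball eventually is zero.
So there is a ball \(B_x\subset U\), of radius \(r_x\), with \(x\in\partial B_x\) and \(|A\cap B_x|=\theta|B_x|\).
The ball \(B_x'=(1-\theta/(2d))B_x\) satisfies \(|B_x\setminus B'_x|\leq\theta|B_x|/2\).
Hence both \(A\) and its complement have measure at least \(\theta|B_x|/2\) in \(B'_x\), and \eqref{eq_iso} gives
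\[
r_x^{d-1}\lesssim\theta^{-\frac{d-1}d}\sm{\partial A\cap B'_x}.
\]
For \(n\in\Z\) let \(\Gamma_n=\{x\in\Gamma:2^n\leq r_x<2^{n+1}\}\) and let \(X_n\) be a maximal \(2^n\)-separated subset of \(\Gamma_n\).
The balls \(B'_x\), \(x\in X_n\), have bounded overlap and lie in
\[
L_n=\{y\in U:\theta2^n/(2d)\leq\dist(y,\partial U)\leq2^{n+2}\}.
\]
By Lemma \ref{lem_area},
\[
\sm{\Gamma_n}\lesssim2^{n(d-1)}\#X_n\lesssim\theta^{-\frac{d-1}d}\sm{\partial A\cap L_n}.
\]
Each point belongs to \(\lesssim\log(1/\theta)\) of the sets \(L_n\), so summing over \(n\) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro_meanzero}]
Let \(g=\max_Ba(B)1_B\), and for \(\lambda>0\) put
\begin{equation}
\label{eq_U}
U_\lambda=\bigcup\{B\in\B:a(B)>\lambda\}.
\end{equation}
Then \(U_\lambda=\{g>\lambda\}\).
Let \(p(\lambda)=\sm{\partial U_\lambda}\) and \(P=\int_0^\infty p(\lambda)\intd\lambda\).
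We have \(\var g\leq P\), and \(P<\infty\) because \(\B\) is finite.

Fix \(\lambda>0\).
For \(j\geq0\) let \(\theta_j=2^{-jq}/(4(j+1)^2)\).
Let \(\Gamma_j\) be the set of all \(x\in\partial U_\lambda\) for which there is a \(B\in\B\) with \(a(B)>\lambda\), \(x\in\partial B\) and
\begin{equation}
\label{eq_shell}
\bigl|\{y\in B:2^{j-1}\lambda<|f(y)-f(x)|\leq2^j\lambda\}\bigr|\geq\theta_j|B|.
\end{equation}
These sets cover \(\partial U_\lambda\).
Indeed, each \(x\in\partial U_\lambda\) lies on the boundary of some \(B\in\B\) with \(a(B)>\lambda\).
If \eqref{eq_shell} failed for all \(j\), we would get the contradiction
\[
\lambda^q<\fint_B|f-f(x)|^q\leq2^{-q}\lambda^q+\sum_{j\geq0}2^{jq}\lambda^q\theta_j\leq\lambda^q.
\]

Let \(K\geq2\) be a constant to be chosen.
Fix \(j\) and write \(h=2^{j-1}\lambda\) and \(V=U_{K2^j\lambda}\subset U_\lambda\).
For \(0<t<4h\) define the open set
\[
E_t=\{y:\dist(f(y)-t,4h\Z)>h/2\}
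\]
and let
\[
\Gamma_{j,t}=\{x\in\Gamma_j\setminus\partial V:\dist(f(x)-t,4h\Z)<h/2\}.
\]
Let \(x\in\Gamma_{j,t}\).
Then \(x\) is outside the closure of \(A_t=E_t\cup V\).
Moreover every \(y\) with \(h<|f(y)-f(x)|\leq2h\) belongs to \(E_t\), so the ball in \eqref{eq_shell} satisfies \(|A_t\cap B|\geq\theta_j|B|\).
Since \(\partial A_t\subset\partial V\cup(\partial E_t\setminus V)\), Lemma \ref{lem_density} yields, with \(\gamma=q(d-1)/d<1\),
\[
\sm{\Gamma_{j,t}}\lesssim(j+1)^32^{\gamma j}\bigl(p(K2^j\lambda)+\sm{\partial E_t\cap U_\lambda\setminus V}\bigr).
\]
We integrate this over \(t\in(0,4h)\).
Each \(x\in\Gamma_j\setminus\partial V\) belongs to \(\Gamma_{j,t}\) for a set of \(t\) of measure \(h\).
On \(\partial E_t\) we have \(f\in t\pm h/2+4h\Z\), so by the coarea formula
\[
\int_0^{4h}\sm{\partial E_t\cap U_\lambda\setminus V}\intd t\leq2\int_{U_\lambda\setminus V}|\nabla f|.
\]
Adding \(\sm{\Gamma_j\cap\partial V}\leq p(K2^j\lambda)\) and summing over \(j\) we arrive at
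\[
p(\lambda)\leq C_d\sum_{j\geq0}(j+1)^32^{\gamma j}
\biggl(p(K2^j\lambda)+\frac1{2^j\lambda}\int_{\{\lambda<g\leq K2^j\lambda\}}|\nabla f|\biggr),
\]
where \(C_d\) does not depend on \(K\).
Integration over \(\lambda\) gives
\[
P\leq C_d\sum_{j\geq0}(j+1)^32^{(\gamma-1)j}\Bigl(\frac PK+\log(K2^j)\|\nabla f\|_1\Bigr).
\]
Choose \(K\), depending on \(d\) and \(q\), so large that the coefficient of \(P\) on the right is at most \(1/2\).
As \(P\) is finite, we conclude \(P\lesssim_q\|\nabla f\|_1\).
\end{proof}

\section{Kernels Supported in a Smaller Ball}
\label{sec_smaller}

We turn to Proposition \ref{pro_smaller}.
Let \(f\), \(\B\), \(a\), \(c\) and \(q\) be as there, write \(F=c|f|\), and define \(U_\lambda\) by \eqref{eq_U}.
Note that \(|F(x)-F(y)|\leq|f(x)-f(y)|\).

\subsection{Counting Along Lines}

\begin{lem}
\label{lem_line}
Let \(L\) be a line with direction \(e\), let \(\theta>0\), and write \(\mu(J)=\int_J|\partial_ef|\) for \(J\subset L\).
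Let \(N(\lambda,L)\) be the number of components \(J\) of \(U_\lambda\cap L\) whose initial point \(x\) satisfies
\[
0<\lambda-F(x)\leq\mu(J)/\theta.
\]
Then \(\int_0^\infty N(\lambda,L)\intd\lambda\leq(1+1/\theta)\mu(L)\).
\end{lem}

\begin{proof}
Write \(S(J)=\sup_JF\).
If a counted component has \(S(J)>\lambda\), then \(F\) takes the value \(\lambda\) in \(J\).
The number of such components integrates to at most \(\int_L|\partial_eF|\leq\mu(L)\).
Every other counted component satisfies
\begin{equation}
\label{eq_low}
S(J)\leq\lambda\leq S(J)+\mu(J)/\theta.
\end{equation}
Let \(\mathcal J\) be the set of all intervals that are, for some \(\lambda\), a component of \(U_\lambda\cap L\) satisfying \eqref{eq_low}.
This set is finite, and any two of its members are nested or disjoint.
So its minimal members \(J_1,\ldots,J_n\) are disjoint.
Let \(\lambda_i\) be a level at which \(J_i\) is a component satisfying \eqref{eq_low}.

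Let \(J\) be a component of \(U_\lambda\cap L\) satisfying \eqref{eq_low}.
It contains some \(J_i\), and we claim
\begin{equation}
\label{eq_leaf}
S(J_i)\leq\lambda\leq S(J_i)+\mu(J_i)/\theta.
\end{equation}
This is clear if \(J=J_i\).
Otherwise \(\lambda<\lambda_i\), because the sets \(U_\lambda\) decrease.
Then \eqref{eq_leaf} follows from \(S(J_i)\leq S(J)\leq\lambda<\lambda_i\).
Different components at the same level contain different \(J_i\).
Thus their number is at most the number of \(i\) with \eqref{eq_leaf}, which integrates to at most \(\sum_i\mu(J_i)/\theta\leq\mu(L)/\theta\).
\end{proof}

\begin{lem}
\label{lem_spread}
Let \(0<\theta<1\).
Let \(\Gamma_\lambda\) be the set of all \(x\in\partial U_\lambda\) with \(F(x)<\lambda\) for which there is a \(B\in\B\) with \(a(B)>\lambda\), \(x\in\partial B\) and
\begin{equation}
\label{eq_spread}
\bigl|\{y\in B:|f(y)-f(x)|\geq\theta(\lambda-F(x))\}\bigr|\geq\theta|B|.
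\end{equation}
Then \(\int_0^\infty\sm{\Gamma_\lambda}\intd\lambda\lesssim\theta^{-3}\|\nabla f\|_1\).
\end{lem}

\begin{proof}
Distinct spheres meet in \(\mathcal H^{d-1}\)-null sets, so for almost every \(x\in\Gamma_\lambda\) the ball \(B\) is unique.
Let \(\nu(x)\) be its normal at \(x\).
Let \(D(x)\) be the set of unit vectors \(e\) for which the ray \(x+(0,\infty)e\) meets the set in \eqref{eq_spread}.
Polar coordinates around \(x\) show \(\sm{D(x)}\gtrsim\theta\).
Since the set of unit vectors with \(|e\cdot\nu(x)|\leq t\) has measure \(\lesssim t\), we get
\[
\int_{D(x)}|e\cdot\nu(x)|\intd e\gtrsim\theta^2.
\]
If \(e\in D(x)\), then \(x\) is the initial point of the component of \(U_\lambda\cap(x+\R e)\) that contains the chord \(B\cap(x+\R e)\), and this component is counted by \(N(\lambda,x+\R e)\).
By Fubini's theorem and the area formula for the projection to \(e^\perp\),
\[
\theta^2\sm{\Gamma_\lambda}
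\lesssim\int_{\partial\UB}\int_{\{x\in\Gamma_\lambda:e\in D(x)\}}|e\cdot\nu|\intd\mathcal H^{d-1}\intd e
\leq\int_{\partial\UB}\int_{e^\perp}N(\lambda,y+\R e)\intd y\intd e.
\]
Now integrate over \(\lambda\) and apply Lemma \ref{lem_line}.
\end{proof}

\subsection{Packing the Concentrated Part}

For a dyadic cube \(Q\) with sidelength \(\ell(Q)\) let \(Q^*\) be the concentric ball with radius \(2d\ell(Q)\).

\begin{lem}
\label{lem_cut}
Let \(G\) have finite perimeter and let \(|G\cap Q^*|\leq2^{-d}|Q|\).
Then there is a ball \(D\) with \(Q\subset D\subset Q^*\) and
\[
\Per(G\setminus D)\leq\Per G-|G\cap D|^{\frac{d-1}d}.
\]
\end{lem}

\begin{proof}
Write \(\ell=\ell(Q)\), let \(D_t\) be the ball of radius \(t\) concentric with \(Q\), and let \(v(t)=|G\cap D_t|\).
If \(v(d\ell)=0\) take \(D=D_{d\ell}\).
Otherwise \(v>0\) on \([d\ell,2d\ell]\).
For almost every \(t\) we have, see \cite[Lemma~15.12]{Ma},
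\[
\Per(G\cap D_t)+\Per(G\setminus D_t)\leq\Per G+2v'(t).
\]
The isoperimetric inequality gives \(\Per(G\cap D_t)\geq2v(t)^{(d-1)/d}\).
So it suffices that \(2v'\leq v^{(d-1)/d}\) on a subset of \((d\ell,2d\ell)\) of positive measure.
If this were false, then \((v^{1/d})'\geq1/(2d)\) almost everywhere on that interval, and hence \(v(2d\ell)>(\ell/2)^d\), contrary to the assumption.
\end{proof}

\begin{lem}
\label{lem_packing}
Let \(E\) have finite perimeter, and let \(\Q\) be the set of dyadic cubes with \(|E\cap Q^*|\leq2^{-d}|Q|\).
Then
\[
\sum_{Q\in\Q}\Bigl(\frac{|E\cap Q|}{|Q|}\Bigr)^{1/q}\ell(Q)^{d-1}\lesssim_q\Per E.
\]
\end{lem}

\begin{proof}
It is enough to consider finitely many cubes \(Q_1,\ldots,Q_N\in\Q\), with sidelengths \(\ell_1\leq\ldots\leq\ell_N\).
Put \(G_0=E\).
Given \(G_{i-1}\subset E\), let \(D_i\) be the ball from Lemma \ref{lem_cut} for \(G_{i-1}\) and \(Q_i\), and set \(G_i=G_{i-1}\setminus D_i\) and \(R_i=G_{i-1}\cap D_i\).
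Then
\[
\sum_i|R_i|^{\frac{d-1}d}\leq\Per E,
\qquad
E\cap Q_n\subset\bigcup_{i\leq n}R_i,
\qquad
|R_i|\leq\ell_i^d.
\]
Since \(R_i\subset Q_i^*\), it meets a bounded number of dyadic cubes of each sidelength \(\ell\geq\ell_i\).
We use the subadditivity of \(t\mapsto t^{1/q}\) and \(d-1-d/q<0\) to conclude
\[
\sum_n|E\cap Q_n|^{\frac1q}\ell_n^{d-1-\frac dq}
\leq\sum_i|R_i|^{\frac1q}\sum_{\substack{n\geq i\\Q_n\cap R_i\neq\emptyset}}\ell_n^{d-1-\frac dq}
\lesssim_q\sum_i|R_i|^{\frac1q}\ell_i^{d-1-\frac dq}
\leq\sum_i|R_i|^{\frac{d-1}d}.
\qedhere
\]
\end{proof}

For a dyadic cube \(Q\) define
\begin{align*}
m^+_Q&=\inf\{t:|\{f>t\}\cap Q^*|\leq2^{-d}|Q|\},\\
m^-_Q&=\sup\{t:|\{f<t\}\cap Q^*|\leq2^{-d}|Q|\}.
\end{align*}
Then \(m^-_Q\leq m^+_Q\) and
\begin{equation}
\label{eq_quantile}
|\{f\geq m^+_Q\}\cap Q^*|\geq2^{-d}|Q|,
\qquad
|\{f\leq m^-_Q\}\cap Q^*|\geq2^{-d}|Q|.
\end{equation}
Let \(T_Q=\|\dist(f,[m^-_Q,m^+_Q])\|_{q,Q}\).
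By Minkowski's inequality
\[
T_Q\leq\int_{m^+_Q}^\infty\Bigl(\frac{|\{f>t\}\cap Q|}{|Q|}\Bigr)^{1/q}\intd t
+\int^{m^-_Q}_{-\infty}\Bigl(\frac{|\{f<t\}\cap Q|}{|Q|}\Bigr)^{1/q}\intd t.
\]
So Lemma \ref{lem_packing} and the coarea formula give, with the sum over all dyadic cubes,
\begin{equation}
\label{eq_T}
\sum_QT_Q\,\ell(Q)^{d-1}\lesssim_q\|\nabla f\|_1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{pro_smaller}]
For \(\lambda>0\) the superlevel set of the function in question is \(U_\lambda\cup\{F>\lambda\}\).
Its boundary is contained in \(\{F=\lambda\}\cup(\partial U_\lambda\cap\{F<\lambda\})\).
By the coarea formula it suffices to show
\begin{equation}
\label{eq_goal}
\int_0^\infty\sm{\partial U_\lambda\cap\{F<\lambda\}}\intd\lambda\lesssim_{q,\rho}\|\nabla f\|_1.
\end{equation}
Let \(x\in\partial U_\lambda\) with \(F(x)<\lambda\), and take \(B\in\B\) with \(a(B)>\lambda\) and \(x\in\partial B\).
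Let \(\ell\) be the largest power of two with \(3d\ell\leq(1-\rho)r(B)\), and let \(\Q_B\) be the set of dyadic cubes with sidelength \(\ell\) that meet \(\rho B\).
They satisfy \(Q^*\subset B\).
Put
\[
T=\max_{Q\in\Q_B}T_Q,
\qquad
\omega=\max_{Q\in\Q_B}\max\{m^+_Q-f(x),\,f(x)-m^-_Q\}.
\]
On each \(Q\in\Q_B\) we have \(|f-f(x)|\leq\omega+\dist(f,[m_Q^-,m_Q^+])\).
The hypothesis with \(m=f(x)\) thus gives
\begin{equation}
\label{eq_split}
0<\lambda-F(x)\leq\|f-f(x)\|_{q,\rho B}\leq\omega+\rho^{-d}T.
\end{equation}

Assume first \(\omega\geq T\).
Then \(\omega\geq\rho^d(\lambda-F(x))/2\).
By \eqref{eq_quantile} we have \(|f-f(x)|\geq\omega\) on a subset of \(B\) of measure at least \(2^{-d}\ell^d\gtrsim_\rho|B|\).
So \(x\) belongs to the set \(\Gamma_\lambda\) of Lemma \ref{lem_spread} for some \(\theta=\theta(d,\rho)\).
That lemma bounds the contribution of these points to \eqref{eq_goal}.

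Assume now \(\omega<T\).
We assign to \(x\) a cube \(Q\in\Q_B\) with \(T_Q=T\).
By \eqref{eq_split},
\begin{equation}
\label{eq_window}
\bigl|\lambda-c|m^+_Q|\bigr|\leq\lambda-F(x)+|f(x)-m_Q^+|\leq3\rho^{-d}T_Q.
\end{equation}
The points of \(\partial U_\lambda\) assigned to a given \(Q\) have distance \(\lesssim_\rho\ell(Q)\) from \(Q\), and each lies on the boundary of a ball in \(U_\lambda\) of radius at least \(\ell(Q)\).
By Lemma \ref{lem_area} they have measure \(\lesssim_\rho\ell(Q)^{d-1}\).
By \eqref{eq_window} there are no such points unless \(\lambda\) lies in a fixed interval of length \(6\rho^{-d}T_Q\).
So these points contribute \(\lesssim_\rho\sum_QT_Q\ell(Q)^{d-1}\) to \eqref{eq_goal}, and \eqref{eq_T} completes the proof.
\end{proof}

\section{Centered Maximal Operator}
\label{sec_centered}

It remains to prove Theorem \ref{theo_centered}.
Let \(k\) be as there.
In this section constants may depend on \(k\).
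Set
\[
\kappa=\fint_\UB k\geq0,
\qquad
\Phi(s)=\frac1{|\UB|}\int_{\{y_d<s\}}k.
\]
Then \(\Phi\) is continuous, \(\Phi(s)+\Phi(-s)=\kappa\), and \(\Phi(s)=0\) for \(s\leq-1\).
Condition \eqref{eq_gibbs} says that \(\Phi(s)\notin[0,\kappa/2]\) for some \(s<0\).

\subsection{A Single Wrinkle}

\begin{lem}
\label{lem_wrinkle}
There are \(m>\kappa/2\), a compact interval \(I\subset(-1,1)\setminus\{0\}\) of positive length, numbers \(\tau,c_0,\beta_0\in(0,1)\), and a piecewise linear \(1\)-Lipschitz function \(\psi\) supported in \([-1,1]\) with the following properties.
Let \(H_\beta=\{y:y_d<\beta\psi(y_1)\}\) and let \(x\in\R^d\) with \(-x_d\in I\).
\begin{enumerate}
\item\label{it_flat} For all \(r>0\) we have \(|k(1_{H_0},B(x,r))|\leq m\).
\item\label{it_gain} If \(|x_1|\leq\tau\) and \(0<\beta\leq\beta_0\), then \(|k(1_{H_\beta},B(x,r))|\geq m+c_0\beta\) for some \(r\leq2\).
\end{enumerate}
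\end{lem}

\begin{proof}
If \(\Phi(s)<0\) for some \(s<0\), then \(\Phi(-s)>\kappa\).
In this case let \(m=\max_{[0,\infty)}|\Phi|>\kappa\), which is attained at some \(s_0\in(0,1)\).
Otherwise let \(m=\max_{(-\infty,0]}|\Phi|>\kappa/2\), which is attained at some \(s_0\in(-1,0)\).
We will take for \(I\) a small neighborhood of \(s_0\).
Then \ref{it_flat} follows from \(k(1_{H_0},B(x,r))=\Phi(-x_d/r)\).

The function
\[
\tilde k(t,s)=\frac1{|\UB|}\int_{\R^{d-2}}k(t,z,s)\intd z,
\]
which is \(k/|\UB|\) if \(d=2\), is continuous and radial on \(\R^2\).
If it vanished on the line \(s=s_0\), it would vanish outside the disk of radius \(|s_0|\).
That would give \(\Phi(s_0)=\kappa\) in the first case and \(\Phi(s_0)=0\) in the second, which is false.
So we can choose \(\psi\) such that \(b=\int\tilde k(t,s_0)\psi(t)\intd t\) is nonzero and has the sign of \(\Phi(s_0)\).
For \(r=-x_d/s_0\) we have
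\[
k(1_{H_\beta},B(x,r))-\Phi(s_0)=\int_{-1}^1\int_{s_0}^{s_0+\beta\psi(x_1+rt)/r}\tilde k(t,s)\intd s\intd t.
\]
Divided by \(\beta\), the right hand side tends to \(b\) as \((\beta,x_1,-x_d)\to(0,0,s_0)\).
This gives \ref{it_gain}.
\end{proof}

The next lemma ensures that large balls do not hide the wrinkle.

\begin{lem}
\label{lem_large}
There are \(0<\varepsilon\leq1/4\) and a compactly supported Lipschitz function \(\chi\), equal to \(1\) on \(B(0,4d)\), such that the following holds for every \(\varepsilon\)-Lipschitz \(\eta\colon\R\to\R\).
With \(E_\eta=\{y:y_d<\eta(y_1)\}\) and \(f_\eta=\chi1_{E_\eta}\) we have \(\var f_\eta\lesssim1\), and
\[
|k(f_\eta,B(x,r))|\leq m\qquad\text{whenever }\dist(x,\partial E_\eta)\leq\varepsilon r.
\]
\end{lem}

\begin{proof}
Let \(\chi(y)\) be \(1-\varepsilon\log(|y|/(4d))\), truncated to take values in \([0,1]\).
Then \(|\nabla\chi(y)|\leq\varepsilon/|y|\).
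Since \(d\geq2\), Poincar\'e's inequality gives \(\fint_B|\chi-\fint_B\chi|\lesssim\varepsilon\) for all balls \(B\).
If \(\dist(x,\partial E_\eta)\leq\varepsilon r\), then within \(B(x,r)\) the sets \(E_\eta\) and \(\{y_d<x_d\}\) agree outside the slab \(|y_d-x_d|\leq3\varepsilon r\).
Hence
\[
|k(f_\eta,B(x,r))|\leq\kappa/2+C_d\|k\|_\infty\varepsilon.
\]
We fix \(\varepsilon\) so small that this is at most \(m\).
Finally, \(\var f_\eta\) is bounded by \(\|\nabla\chi\|_1\) plus the area of \(\partial E_\eta\) in the support of \(\chi\), uniformly in \(\eta\).
\end{proof}

\subsection{Wrinkling at Many Scales}

\begin{proof}[Proof of Theorem \ref{theo_centered}]
Let \(R=1/\varepsilon\) and let
\[
0<\beta\leq\min\{\beta_0,\ \varepsilon/4,\ \dist(0,I)/2\},
\qquad
N=\lfloor\varepsilon^2/(32\beta^2)\rfloor.
\]
Starting from \(\eta_0=0\), we construct piecewise linear \(\varepsilon\)-Lipschitz functions \(\eta_1,\ldots,\eta_N\) supported in \([0,1]\), such that the graph of \(\eta_j\) over \([0,1]\) has length at most \(1+j\beta^2\).

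Suppose that \(\eta_{j-1}\) is given.
Its length is at most \(1+\varepsilon^2/32\), and \(\sqrt{1+t^2}\geq1+t^2/4\) for \(|t|\leq1\).
So \(|\eta_{j-1}'|\leq\varepsilon/2\) on at least half of \([0,1]\).
Therefore, for all sufficiently small \(h=h_j>0\), there are points \(p_1,\ldots,p_n\in\R^2\) on the edges over \([0,1]\) with slope at most \(\varepsilon/2\) in absolute value, where
\[
\frac1{24R}\leq nh\leq1,
\]
whose first coordinates are at least \(6Rh\) apart from each other and more than \(3Rh\) away from \(0\), \(1\) and all breakpoints.
The disks \(B(p_i,3Rh)\) are disjoint, and the graph meets each of them in a diameter.

Near \(p_i\) we use coordinates \((u,w)\) in the \((y_1,y_d)\)-plane with origin \(p_i\) and unit length \(h\), rotated so that \(E_{\eta_{j-1}}\) is given by \(w<0\) in the disk.
For each \(i\) we replace the diameter \(w=0\) by the curve \(w=\beta\psi(u)\).
Since \(\beta\leq\varepsilon/4\), the result is the graph of an \(\varepsilon\)-Lipschitz function \(\eta_j\).
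The length has increased by at most \(nh\beta^2\leq\beta^2\).

To each \(p_i\) we attach the open box
\[
W=\{-1<u<R+2,\ -w\in\operatorname{int}I,\ y_2,\ldots,y_{d-1}\in(0,1)\}.
\]
These boxes are disjoint.
They have positive distance from \(\partial E_{\eta_j}\) and lie in its \(2h\)-neighborhood.
A ball with center in \(W\) and radius at most \(Rh\) projects into \(B(p_i,3Rh)\), and for small \(h\) we have \(\chi=1\) on it.
On such a ball \(f_{\eta_j}\) is therefore a rotated, translated and rescaled copy of \(1_{H_\beta}\).
Since \(k\) is radial, Lemma \ref{lem_wrinkle}\ref{it_gain} gives
\begin{equation}
\label{eq_high}
\Mc_kf_{\eta_j}\geq m+c_0\beta\qquad\text{on }W\cap\{|u|<\tau\}.
\end{equation}
If the center has \(u>R+1\), then the balls of radius at most \(Rh\) lie in \(\{u>1\}\), where \(H_\beta\) agrees with \(H_0\).
For them Lemma \ref{lem_wrinkle}\ref{it_flat} applies.
For larger radii Lemma \ref{lem_large} applies, as the center is within distance \(h\) of \(\partial E_{\eta_j}\).
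Thus
\begin{equation}
\label{eq_lowvalue}
\Mc_kf_{\eta_j}\leq m\qquad\text{on }W\cap\{u>R+1\}.
\end{equation}

The later steps affect these inequalities as little as we wish.
Indeed, \(\|\eta_N-\eta_j\|_\infty\leq\Delta_j=\sum_{l>j}h_l\).
Let \(\delta_j>0\) be the distance between \(\partial E_{\eta_j}\) and the boxes of step \(j\), and suppose \(\Delta_j\leq\delta_j/4\).
A ball centered in one of these boxes meets \(\{f_{\eta_N}\neq f_{\eta_j}\}\) only if its radius \(r\) is at least \(\delta_j/2\), and then in a set of measure \(\lesssim\Delta_jr^{d-1}\).
So on these boxes
\[
|\Mc_kf_{\eta_N}-\Mc_kf_{\eta_j}|\lesssim\Delta_j/\delta_j.
\]
Moreover, all later boxes are within distance \(3\Delta_j\) of \(\partial E_{\eta_j}\), so they are disjoint from those of step \(j\).
We let \(h_1,h_2,\ldots\) decrease so rapidly that for every \(j\) we have \(\Delta_j\leq\delta_j/4\) and the above difference is at most \(c_0\beta/4\).

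Let \(f=f_{\eta_N}\) and let \(W\) be a box of step \(j\).
By \eqref{eq_high} and \eqref{eq_lowvalue}, \(\Mc_kf\) has essential variation at least \(c_0\beta/2\) on every segment that crosses \(W\) in the \(u\)-direction.
The cross section of \(W\) has area \(|I|h_j\).
Summing over all boxes of all steps we obtain, for small \(\beta\),
\[
\var\Mc_kf\geq N\,\frac{c_0\beta|I|}{48R}\gtrsim\frac1\beta,
\qquad\text{while}\qquad
\var f\lesssim1.
\]

Finally, let \(f_n\in C^\infty_c(\R^d)\) be mollifications of \(f\).
Then \(\|\nabla f_n\|_1\leq\var f\), and the Lipschitz functions \(\Mc_kf_n\) converge to \(\Mc_kf\) in \(L^2\) by the Hardy-Littlewood maximal theorem.
A bound \(\|\nabla\Mc_kf_n\|_1\leq C\|\nabla f_n\|_1\) would thus imply \(\var\Mc_kf\leq C\var f\), which is false once \(\beta\) is small enough.
\end{proof}

\end{document}
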